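\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
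\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[Galois conjugation of central values]{Galois conjugation of central Rankin--Selberg values: irregular weights and non-self-dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a conjugate self-dual algebraic cuspidal representation of $\GL_n$ over a CM field. Its weights may be repeated: we only ask that it be weakly regular and odd. We prove that the vanishing of $L(1/2,\pi\times\rho)$ is invariant under $\Aut(\C)$ for every regular algebraic cuspidal $\rho$ for which $1/2$ is critical. No self-duality is required of $\rho$, and there is no condition on the gaps between the weights. The conclusion also holds when $\rho$ is of the same kind as $\pi$. For non-self-dual pairs with $\pi$ tempered we prove the equivariance of the values themselves, in the form of a cross-ratio formula.
\end{abstract}

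\maketitle
\tableofcontents

\section*{Introduction}

A motive with coefficients in a number field has one $L$-function for each complex embedding of that field. Deligne \cite{De} conjectured that the critical values of these functions, divided by periods, are conjugates of a single algebraic number. If so, they vanish all together or not at all. For a pure motive the only critical point at which a zero is expected is the centre of the functional equation.

For Rankin--Selberg $L$-functions, the results known in arbitrary rank rest on Betti or de Rham cohomology, and so concern regular weights. Clozel, Kret and Ta\"ibi \cite{CKT} prove the invariance of central vanishing over any number field for self-dual and conjugate self-dual pairs. They assume that one member is superregular and that the weights of the two are disjoint. The only repeated weight they allow is a double $0$ for an even orthogonal representation. Ratios of successive critical values are treated in \cite{HR,Ra}, for regular pairs with at least two critical points. Period relations for regular representations are obtained in \cite{GL,GHL,Ch} under further hypotheses. For irregular weights, such as those of a form of weight one or of an abelian surface, the results we know of are in small rank \cite{Sh,HK,LPSZ}.

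We treat irregular weights in all ranks over a CM field, and we allow pairs which are not conjugate self-dual.

\bigskip

Let $E$ be a CM field, $F$ its maximal totally real subfield and $\Phi$ a CM type. Cuspidal representations of $\GL_n(\A_E)$ are unitary unless a twist is displayed, and $\tau^*$ is the conjugate dual of $\tau$. We call a cuspidal $\tau$ \emph{algebraic of parity} $\delta\in\{0,\frac12\}$ if its parameter at each $\iota\in\Phi$ is a sum of characters $(z/\bar z)^p$ with $p\in\delta+\Z$. This covers both the algebraic and the half-algebraic representations of \cite{CKT}. The numbers $p$ are the \emph{weights} at $\iota$. We say that such a $\tau$ is
\begin{itemize}
\item \emph{regular} if its weights at each $\iota$ are distinct;
\item \emph{coherent} if they have multiplicity at most two, $\tau^*\simeq\tau$, and $\tau$ has sign $(-1)^{2\delta}$, that is, $L(s,\tau,\As^{(-1)^{2\delta}})$ has a pole at $s=1$.
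\end{itemize}
Coherent representations are called weakly regular and odd in \cite{FP}. A regular conjugate self-dual representation is coherent, its sign being visible at infinity. If $\tau$ is regular \cite{Cl} or coherent (Proposition~\ref{conj}) and $a\in\Aut(\C)$, there is a representation $a\tau$ of the same kind whose Satake parameters at almost all $w$ are
\[
c((a\tau)_w)=q_w^{-\delta}\,a\bigl(q_w^{\delta}c(\tau_w)\bigr).
\]
The point $1/2$ is critical for a pair when the two parities are opposite.

\begin{thmx}\label{A}
Let $\pi$ be coherent, and let $\rho$ be regular or coherent, of the opposite parity. Then for all $a\in\Aut(\C)$,
\[
L(1/2,\pi\times\rho)=0\iff L(1/2,a\pi\times a\rho)=0 .
\]
\end{thmx}

For CM extensions this contains \cite[Th\'eor\`eme E]{CKT}. It removes superregularity and disjointness, weakens regularity, and removes the self-duality of a regular $\rho$. In particular such a $\rho$ may be twisted by any character of finite order.

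For non-self-dual pairs we also conjugate the values. Deligne's period for $\pi\times\rho$ should be the product of a period of $\pi$ and a period of $\rho$, once the weights are fixed. Chen \cite{Ch} expressed this as a conjecture on cross ratios, stated for all algebraic representations, and proved it over $\Q$ for sufficiently regular weights.

\begin{thmx}\label{B}
Let $\pi_1,\pi_2$ be tempered coherent representations with the same weights. Let $\rho_1,\rho_2$ be regular with the same weights, of the opposite parity, and not conjugate self-dual. Suppose that the four values $L(1/2,\pi_i\times\rho_j)$ are non-zero. Let $S$ be a finite set of places containing the archimedean ones and those where these representations or their conjugates ramify. Put
\[
R(\pi_1,\pi_2;\rho_1,\rho_2)=
\frac{L^S(1/2,\pi_1\times\rho_1)\,L^S(1/2,\pi_2\times\rho_2)}
{L^S(1/2,\pi_1\times\rho_2)\,L^S(1/2,\pi_2\times\rho_1)} .
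\]
Then $a\bigl(R(\pi_1,\pi_2;\rho_1,\rho_2)\bigr)=R(a\pi_1,a\pi_2;a\rho_1,a\rho_2)$ for all $a\in\Aut(\C)$.
\end{thmx}

Here is a case in which the weights are irregular and the pair is in general not self-dual.

\begin{corx}\label{C}
Let $\tau$ be a totally odd two-dimensional Artin representation of $F$ which remains irreducible over $E$. Let $A/E$ be an elliptic curve attached to a cuspidal representation of $\GL_2(\A_E)$. Then $L(1,A/E,\tau)=0$ if and only if $L(1,A/E,a\circ\tau)=0$.
\end{corx}

\bigskip

The residual representation used in \cite{CKT} has singular infinitesimal character in our situation. We use instead a Gan--Gross--Prasad period for $U(2k+1)\times U(2k)$, with $k$ large, and read it as a cup product in coherent cohomology. Suppose that $L(1/2,\pi\times\rho)\ne0$. The steps are these.
\begin{enumerate}
\item We add auxiliary cuspidal representations to $\pi$ and $\rho$ so that the weights fall into a fixed pattern. Poincar\'e series over a large totally real extension give auxiliaries for which all the new central values are non-zero.
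\item The two ranks are then far apart. We restore the balance with Hecke characters placed in the domain of absolute convergence, where they create no zero.
\item This gives a non-zero period of a cusp form against an Eisenstein series. We show that it is non-zero on the cohomological vectors.
\item The period is therefore a cup product, and its conjugates are non-zero. This forces $L(1/2,a\pi\times a\rho)\neq0$.
\item For Theorem~\ref{B} we unfold the period, and we control the conjugate of the Eisenstein class by restricting it to the zero-dimensional cusps.
\end{enumerate}

Several of these ideas have a history. Reading such periods as coherent cup products is due to Harris \cite{Ha13}, in the case of discrete series. Completing a pair by auxiliary representations goes back to Mahnkopf \cite{Ma}, and is used in \cite{GL,GHL,Ch}. Our Poincar\'e series follow Prasad and Schulze-Pillot \cite{PS}. The use of positivity at infinity is Sun's \cite{Sun17}. Lemma~\ref{raise} is a variant of the translation principle of Kobayashi and Speh \cite{KS}.

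\medskip
\noindent\textbf{Remark.} These results fall short of Deligne's conjectures in several ways. Nothing is proved about orders of vanishing beyond the distinction between zero and non-zero. The field must be CM, whereas \cite{CKT} allows any number field. In Theorem~\ref{B} we have not removed the hypotheses that $\pi_i$ be tempered and that $\rho_j\not\simeq\rho_j^*$.

\medskip
\noindent\textbf{Caveat.} Like \cite{CKT}, we rely on the endoscopic classification, here for unitary groups \cite{Mok,KMSW,CZ}. By \cite{AGIKMS} its last outstanding ingredient was the twisted weighted fundamental lemma, of which a proof is given in the recent preprint \cite{HD}.

\section{Parameters and periods on unitary groups}

By a \emph{parameter} we mean an isobaric sum
\[
\Theta=\tau_0\boxplus(\tau_1\boxplus\tau_1^*)\boxplus\dots\boxplus(\tau_r\boxplus\tau_r^*)
\]
whose cuspidal summands are pairwise distinct and algebraic of one parity $\delta$. Here $\tau_1,\dots,\tau_r$ are cuspidal, and $\tau_0$ is a possibly empty sum of conjugate self-dual cuspidal representations of sign $(-1)^{2\delta}$. We call $\Theta$ \emph{discrete} if $r=0$. It is a parameter for the unitary group $U(W)$ if its rank is $\dim W$ and $\delta\in\frac{\dim W-1}2+\Z$. For $z\in\C^r$ we obtain $\Theta_z$ by twisting $\tau_i$ by $|\cdot|^{z_i}$ and $\tau_i^*$ by $|\cdot|^{-z_i}$.

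An \emph{Eisenstein series of type $\Theta$} is one attached to a cuspidal datum $(\tau_1|\cdot|^{z_1},\dots,\tau_r|\cdot|^{z_r};\sigma_0)$, where $\sigma_0$ has weak base change $\tau_0$. If $r=0$ it is a cusp form. No non-trivial Weyl element fixes such a datum. So the Eisenstein map is injective at $z=0$, as its constant term shows.

Fix a conjugate self-dual character $\chi_0$ of weight $1/2$ at each $\iota\in\Phi$. Twisting by $\chi_0$ changes both parity and sign, so it preserves parameters and coherent representations. Fix also a character $\psi_0$ of $\A_E/(E+\A_F)$ such that
\begin{equation}\label{epsinf}
\eps\bigl(1/2,(z/\bar z)^p,\psi_{0,\iota}\bigr)=\mathrm{sgn}(p)\qquad(p\in\tfrac12+\Z,\ \iota\in\Phi).
\end{equation}
Local root numbers $\eps(\cdot)$ are taken with respect to $\psi_0$. Over an extension of $F$ we compose $\psi_0$ with the trace.

From now on $H=U(W)\subset G=U(W\oplus\langle1\rangle)$, with $\dim W$ even. For a cusp form $\varphi$ on $G$ and an automorphic form $e$ on $H$ we put
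\[
\cP(\varphi,e)=\int_{H(F)\backslash H(\A_F)}\varphi(h)e(h)\,dh .
\]
We use the following results.

\medskip
\noindent\textbf{(C)} \cite{Mok,KMSW,CZ}. A discrete automorphic representation of a unitary group has a weak base change $\boxplus\,\pi_i\otimes\mathrm{sp}(d_i)$, with $\pi_i$ cuspidal and conjugate self-dual, compatible with infinitesimal characters. If all $d_i=1$, the $\pi_i$ are distinct of sign $(-1)^{\dim-1}$, and all local components lie in the corresponding Vogan packets. Conversely, let $\tau_0$ be a discrete parameter, and let $\eta_v$ be characters of the local component groups, almost all trivial. Let $s_\tau$ be the element defined by a summand $\tau$ of $\tau_0$. If $\prod_v\eta_v(s_\tau)=1$ for all $\tau$, then the $\eta_v$ define a global hermitian space and a cuspidal representation of its unitary group, of multiplicity one.

\medskip
\noindent\textbf{(L)} \cite{SZ,BP,Xue}. Let $v$ be real, and let $\phi,\phi'$ be tempered parameters for $G_v,H_v$. As $W_v$ varies, exactly one pair of representations in the two Vogan packets carries a non-zero continuous $H_v$-invariant form. This form is unique up to a scalar, and the integral over $H_v$ of the matrix coefficients of the pair is not identically zero. The member on $H_v$ has character $s\mapsto\eps(\phi'^{\,s=-1}\otimes\phi)$. Here and in (C) the packets are indexed as in \cite{GGP}, by the global Whittaker datum which corresponds to $\psi_0$ in this recipe.

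\medskip
\noindent\textbf{(G)} \cite[\S1.2]{BPC}. Let $\Pi$ be a discrete parameter for $G$, let $\Theta$ be a parameter for $H$, and let $z$ be purely imaginary. Then $L(1/2,\Pi\times\Theta_z)\ne0$ if and only if, for some $W$, there are a cusp form $\varphi$ of type $\Pi$ and an Eisenstein series of type $\Theta$ with $\cP(\varphi,E(f,z))\ne0$. The $H$-regularity required in \cite{BPC} holds because the parities are opposite.

\section{Coherent cohomology}

Give a unitary group $G$ a Shimura datum for which, at each real place, $h(z)$ is trivial on one of the two definite parts and equals $(z/\bar z)^{\pm1}$ on the other. Write $\mathfrak g=\mathfrak k\oplus\fp^+\oplus\fp^-$ and $\fP=\mathfrak k\oplus\fp^-$. An irreducible representation $V$ of $K$ defines an automorphic vector bundle. Let $H^q_{\can}(G,V)$ and $H^q_{\sub}(G,V)$ be the cohomology of its canonical and subcanonical extensions, in the limit over levels. Let $\cA(G)$ be the space of automorphic forms. We need three facts.

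\medskip
\noindent\textbf{(H1)} \cite{Su,Ha90}. One has $H^q_{\can}(G,V)=H^q(\fP,K;\cA(G)\otimes V)$. Harmonic cusp forms define classes in $H^q_{\sub}$ and inject into $H^q_{\can}$. Serre duality between $H_{\sub}$ and $H_{\can}$ is given by integration. The image of $H_{\sub}$ in $H_{\can}$ is represented by square-integrable automorphic forms.

\medskip
\noindent\textbf{(H2)} \cite{Ha89,Ha90,Ha13}. Suppose that $H\subset G$ is an inclusion of Shimura data, and that $V\to V_H$ is $K_H$-equivariant. Let $V_H'$ be the Serre dual of $V_H$, and let $q+b$ be the dimension of the Shimura variety of $H$. Restriction and duality give a pairing
\[
\langle\ ,\ \rangle:H^q_{\sub}(G,V)\times H^b_{\can}(H,V'_H)\to\C .
\]
On a harmonic cusp form and a closed automorphic form it is, up to a non-zero constant, the integral of their exterior product. It is thus a contraction of periods $\cP$.

\medskip
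\noindent\textbf{(H3)} \cite{Mi,Ha89,BHR}. Conjugating by $a\in\Aut(\C)$ transforms these varieties, bundles and maps into those of another pair $H'\subset G'$ of the same form. The groups of finite adelic points are unchanged. The signatures and the infinitesimal characters attached to the bundles are permuted by $a$. We get $a$-linear equivariant bijections on cohomology, with $\langle ax,ay\rangle=a\langle x,y\rangle$.

\medskip
Let $\fm(\Theta_z)$ be the system of Hecke eigenvalues with base change $\Theta_z$. As a subscript it denotes a generalized eigenspace. Unramified base change is defined over $\Q$, because it matches the modulus characters of the Borel subgroups. So $a$ takes $\fm(\Theta_z)$ to $\fm((a\Theta)_z)$ when $z\in\Z^r$.

\begin{lemma}\label{support}
Let $\Theta$ be a parameter for a unitary group, let $z$ be real and put $\fm=\fm(\Theta_z)$. Then $\cA_\fm$ is spanned by Laurent coefficients of Eisenstein series of type $\Theta$ at the dominant conjugate of $z$. If $\Theta$ is discrete, $(H^q_{\sub})_\fm$ is the space of harmonic cusp forms of type $\Theta$.
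\end{lemma}

\begin{proof}
Let $(\tau'_1,\dots,\tau'_j;\sigma')$ be a cuspidal datum contributing to $\cA_\fm$. By (C) and \cite{JS}, the sum of $\boxplus(\tau'_i\boxplus\tau_i'^*)$ and the base change of $\sigma'$ is $\Theta_z$. The summands of $\tau_0$ occur only once, so they are not among the $\tau_i'$. The other summands are not real twists of conjugate self-dual representations, so they do not come from $\sigma'$. Hence the datum has type $\Theta$, and the first assertion is Franke's theorem \cite{Fr}, \cite[Theorem 1.4]{FS}.

If $\Theta$ is discrete, it follows from (H1) that the Serre dual of $(H^q_\sub)_\fm$ consists of harmonic cusp forms. The harmonic cusp forms of type $\Theta$ pair perfectly with these.
\end{proof}

\section{Action of $\Aut(\C)$ on coherent representations}

The next statement is essentially in \cite{BHR,FP}. The proof follows the one given in \cite{CKT} for $\mathrm{SO}$-regular representations. We define the weights at $\bar\iota$ to be the opposites of those at $\iota$.

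\begin{proposition}\label{conj}
If $\pi$ is coherent, then $a\pi$ exists and is coherent. Its weights at $a\iota$ are those of $\pi$ at $\iota$.
\end{proposition}

\begin{proof}
We use induction on the rank $n$, the case $n=1$ being classical. After a twist, $\pi$ is a parameter for the quasi-split group $U(n)$. The multiplicities are at most two, so a generic member of each archimedean packet is a non-degenerate limit of discrete series. By (C) there is a cuspidal representation with these components. It contributes to the image of $H_\sub$ in $H_\can$ \cite{BHR}.

By (H3) and (H1), the conjugate eigenvalues occur in the discrete spectrum of a unitary group, with the permuted infinitesimal character. Let $\boxplus\,\pi_i\otimes\mathrm{sp}(d_i)$ be their base change. No two Satake eigenvalues of $\pi_w$ have ratio $q_w$ \cite{JS}, and $a$ preserves this property. So all $d_i=1$. By (C) and the purity lemma \cite{Cl}, the $\pi_i$ are coherent. If there were more than one, then $\pi=\boxplus\,a^{-1}\pi_i$ by induction, contradicting cuspidality.
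\end{proof}

\section{The archimedean places}

In this section $G=U(k+1,k)$ and $H=U(k,k)$. We choose an orthogonal basis whose $j$-th vector has sign $(-1)^{j+1}$, with $H$ fixing the last one. The positive roots are $e_i-e_j$ for $i<j$, so all simple roots are non-compact. Given integers $a_0>a_1>\dots>a_k$, put
\begin{equation}\label{pattern}
\begin{aligned}
\lambda&=(a_0,\ a_1,a_1,\ \dots,\ a_k,a_k),\\
\mu&=(a_0-\tfrac12,a_1+\tfrac12;\ a_1-\tfrac12,a_2+\tfrac12;\ \dots;\ a_{k-1}-\tfrac12,a_k+\tfrac12).
\end{aligned}
\end{equation}
These define non-degenerate limits of discrete series $\pi_\lambda$ of $G$ and $\pi_\mu$ of $H$. We count discrete series among the limits.

\subsection{The cup product}
Choose the Shimura datum for which the roots of $\fp^+$ are $e_i-e_j$ with $i$ even and $j$ odd, and $h$ is trivial on the positive vectors. It factors through $H$. The positive roots of $\fp^-$ are $e_i-e_j$ with $i<j$, $i$ odd and $j$ even. There are $q=k(k+1)/2$ of them, and all are roots of $H$. Let $\xi\in\bigwedge^q\fp_H^-$ be the product of their root vectors. Put $b=k^2-q=k(k-1)/2$.

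The minimal $K$-type of $\pi_\lambda$ has highest weight $\Lambda=\lambda+\rho_n-\rho_c$. The root $e_j-e_{2k+1}$ contributes $(-1)^j/2$ to the $j$-th coordinate of $\rho_n-\rho_c$, and $\mu_j=\lambda_j+(-1)^j/2$. So the restriction of $\Lambda$ is the highest weight of the minimal $K_H$-type $\kappa$ of $\pi_\mu$. A highest weight vector $v_\Lambda$ therefore generates a copy of $\kappa$ under $K_H$.

Let $V^\vee$ be the representation of $K$ with highest weight $\nu=\lambda+\rho(\fp^+)-\rho_c$. Let $V_H^\vee$ be the $K_H$-span of its highest weight vector $v_\nu$. The vector $\xi\otimes v_\nu$ is a highest weight vector of weight $\Lambda$. So there is a cochain
\[
\omega\in\Hom_K\Bigl(\bigwedge\nolimits^q\fp^-\otimes V^\vee,\pi_\lambda\Bigr),\qquad\omega(\xi\otimes v_\nu)=v_\Lambda .
\]
The representations $\pi_\lambda$ and $\pi_\mu$ are unitary and have the infinitesimal characters attached to $V$ and $V_H$. Hence the differentials vanish on their complexes of cochains, and on the dual complexes \cite{Ha90}.

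\begin{lemma}\label{cup}
There is a non-zero continuous $H$-invariant form $\ell$ on $\pi_\lambda\otimes\pi_\mu^\vee$, and a cocycle $\omega'\in C^b(\fP_H,K_H;\pi_\mu^\vee\otimes V_H')$, such that $\ell(\omega\wedge\omega')\ne0$.
\end{lemma}

\begin{proof}
Let $u\ne0$ be a $K_H$-invariant vector of $\kappa\otimes\kappa^\vee$. It lies in the minimal type of $\pi_\lambda\otimes\pi_\mu^\vee$, an irreducible tempered representation with real infinitesimal character. For such a vector Sun's theorem \cite[Theorem 1.5]{Sun09} gives $\langle xu,u\rangle>0$ whenever $x$ is in the exponential of the non-compact part of the Cartan decomposition.

The integral $\ell(u')=\int_H\langle hu',u\rangle\,dh$ converges and is continuous, by temperedness \cite{BP}. The Cartan decomposition of $H$ gives $\ell(u)>0$. So the corresponding map $\pi_\lambda\to\pi_\mu$ does not kill $v_\Lambda$. It therefore sends the restriction of $\omega$ to a non-zero cochain. We choose $\omega'$ in the dual space so that it pairs non-trivially with this cochain.
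\end{proof}

\subsection{Non-tempered constituents}
Let $I$ be the principal series of $H$ induced from the $k$ characters
\[
(z/\bar z)^{-(a_{j-1}+a_j)/2}\,(z\bar z)^{(a_{j-1}-a_j-1)/2},
\]
arranged by decreasing exponent. Its infinitesimal character is $-\mu$. An invariant form on $\pi_\lambda\otimes I$ might a priori factor through a non-tempered quotient of $I$. We now exclude this.

\begin{lemma}\label{raise}
Let $X$ be a $\gl_{n+1}$-module with infinitesimal character $\lambda$. Let $J$ be an irreducible Harish-Chandra module for a real form of $\gl_n$, with infinitesimal character $\mu$. Here $\lambda,\mu$ are arbitrary. Suppose that $\Hom_{\gl_n}(X,J)\neq0$ and that $\mu_i+\frac12$ is not an entry of $\lambda$. Then $\Hom_{\gl_n}(X,J')\ne0$, where $J'\subset J\otimes\C^n$ is the generalized eigenspace of the Casimir operator for its value at $\mu+e_i$.
\end{lemma}

\begin{proof}
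Write the matrix of generators $(E_{ij})$ of $\gl_{n+1}$ in blocks $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, with $A$ of size $n$. These blocks define $\gl_n$-maps
\[
X\xrightarrow{\,B\,}X\otimes(\C^n)^\vee\xrightarrow{\,A\,}X\otimes(\C^n)^\vee\xrightarrow{\,C\,}X .
\]
The quotient of the Capelli determinants of $\gl_{n+1}$ and $\gl_n$ is a quasideterminant \cite[Chapters 1 and 7]{Mo}. For $0\ne T\in\Hom_{\gl_n}(X,J)$ and $u=t-\frac{n+1}2$, this gives the identity of formal series
\[
\frac{\prod_{j}(t+\lambda_j-\frac12)}{\prod_{j}(t+\mu_j)}\;T
=T(u+D)-TC(u+A)^{-1}B .
\]
Now $TC$ belongs to $\Hom_{\gl_n}(X\otimes(\C^n)^\vee,J)=\Hom_{\gl_n}(X,J\otimes\C^n)$. Let $\Omega=\sum_{i,j\le n}E_{ij}E_{ji}$. On this space, composition with $A$ equals $\frac12(\Omega_{J\otimes\C^n}-\Omega_J+n)$. This operator satisfies a polynomial equation, so the right side of the identity is a rational function of $t$.

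The left side has a pole at $t=-\mu_i$. Hence $A$ has the eigenvalue $\mu_i+\frac{n+1}2$ on our space. This corresponds to $\Omega_{J\otimes\C^n}=\Omega_J+2\mu_i+1$, which is the value at $\mu+e_i$.
\end{proof}

\begin{proposition}\label{arch}
Let $X$ belong to the tempered packet of $G$ with weights $\lambda$. Let $\ell\ne0$ be a continuous $H$-invariant form on $X\otimes I'$, where $I'$ is a direct summand of $I$. Then $X=\pi_\lambda$, and $\ell$ is non-zero on $X\otimes\pi_\mu^\vee$ for some embedding $\pi_\mu^\vee\subset I'$.
\end{proposition}

\begin{proof}
The numbers $a_{j-1}+a_j$ are distinct. By \cite[Theorem 6.6.15]{Vo}, we therefore have $I=\mathcal R(I_1\boxtimes\dots\boxtimes I_k)$, where $\mathcal R$ is cohomological induction from $U(1,1)^k$ and the $I_j$ are standard modules. The $k$ pairs forming $\mu$ span disjoint intervals, so the induction is in the good range. Thus $\mathcal R$ is exact, preserves irreducibility, and preserves limits of discrete series.

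Each $I_j$ has a submodule which is a sum of two limits of discrete series. The quotient has finite dimension $a_{j-1}-a_j-1$, possibly zero. So $I$ has a submodule $I^0$ which is a sum of members of the tempered packet with weights $-\mu$. The dual of each constituent of $I/I^0$ has the form $J=\mathcal R(J_1\boxtimes\dots\boxtimes J_k)$, with some $J_j$ finite-dimensional.

Suppose that $\Hom_{\mathfrak h}(X,J)\ne0$. Apply Lemma~\ref{raise} to the entry $a_j+\frac12$ of $\mu$, which occurs once. The functor $\mathcal R$ preserves coherent families \cite[Chapter 7]{Vo}. So $J'$ is obtained by raising the lower entry of the infinitesimal character of $J_j$, which lowers $\dim J_j$ by one. No entry of $\lambda$ lies strictly between $a_j$ and $a_{j-1}$. We may therefore repeat this until $J'=0$, a contradiction.

Hence $\ell$ is non-zero on $X\otimes(I^0\cap I')$. By the uniqueness in (L), the pair which carries it is the pair of Lemma~\ref{cup}.
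\end{proof}

\section{Auxiliary representations}

\subsection{A non-vanishing theorem}
We shall need representations with many weights close together, some of them repeated. We obtain these by automorphic induction from representations whose weights at each place are far apart.

\begin{proposition}\label{aux}
Let $\Theta$ be a parameter, with discrete part $\tau_0$. Let $t$ be its rank, rounded up to an even number, and let $d\ge3$. Take distinct sets $A_1,\dots,A_d$ of $t$ numbers, and numbers $x_{\iota,j}$ for $\iota\in\Phi$ and $j\le d$, all of parity opposite to that of $\Theta$. Suppose that the elements of $\bigcup A_j$ are at distance $>t$ from one another and from the $x_{\iota,j}$. Let $\phi_\iota$ be the archimedean parameter whose multiset of weights is $\bigsqcup_j(\{x_{\iota,j}\}\cup A_j)$.

If $\tau_0$ is not empty, suppose that there is a coherent $\theta$, of parity opposite to that of $\Theta$, such that every summand $\tau$ of $\tau_0$ satisfies
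\begin{equation}\label{sign}
\eps(1/2,\tau\times\theta)=1,\qquad
\eps\bigl(\tau_\iota\otimes(\theta_\iota\oplus\phi_\iota)\bigr)=1\quad(\iota\in\Phi).
\end{equation}
Then there is a tempered cuspidal discrete parameter $\sigma$ with archimedean parameters $\phi_\iota$ such that $L(1/2,\sigma\times\Theta)\ne0$.
\end{proposition}

\begin{proof}
After a twist, $\Theta$ has parity $\frac12$. If its rank is odd, add to $\tau_0$ a character $\xi$ of sign $-1$. We choose it ramified at an inert place $u$ where $\Theta$ and $\theta$ are unramified.

Let $S$ be a finite set of finite places containing $u$ and all places where our data ramify. Let $F'/F$ be a totally real cyclic extension of degree $d$, split at $S$ and totally ramified at some other place. One can take it inside $F(\zeta_l)$ for a suitable prime $l$. Put $E'=EF'$. By \cite{AC} and the ramification condition, the summands of $\Theta$ remain cuspidal and distinct over $E'$. So $\Theta_{E'}$ is a parameter.

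\emph{Step 1: a representation of type $\Theta_{E'}$.} Let $v_1,\dots,v_d$ be the places of $F'$ above the real place defined by $\iota$. Apply (L) at $v_j$ to $\Theta_\iota$ and to the parameter with weights $\{x_{\iota,j}\}\cup A_j$. We get a hermitian space $W_{v_j}$, a discrete series $D_{v_j}$ of $G_{v_j}$, and a representation $\sigma_{v_j}$ of $H_{v_j}$ with character $\eta_{v_j}$.

For $v\in S$, the formula $s\mapsto\eps(\tau_{0,v}^{s=-1}\otimes\theta_v)$ defines a character of the local component group \cite[\S6]{GGP}. Use it at one place of $F'$ above each $v\in S$, and use the trivial character at all other finite places. For a summand $\tau\ne\xi$ of $\tau_0$, condition \eqref{sign} gives
\[
\prod_j\eta_{v_j}(s_\tau)=\eps(\tau_\iota\otimes\phi_\iota)=\eps(\tau_\iota\otimes\theta_\iota).
\]
So the product over all places is $\eps(1/2,\tau\times\theta)=1$. The product for $s_\xi$ can be corrected at $u$ without changing the others.

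Now (C) gives a cuspidal representation with base change $\tau_{0,E'}$. Form its Eisenstein series of type $\Theta_{E'}$ at $z=0$. The local packets are compatible with parabolic induction. So we obtain an irreducible space $\cE$ of automorphic forms on a group $H=U(W)$ over $F'$, with archimedean components $\sigma_{v_j}$. Its elements are integrable on $H(F')\backslash H(\A)$, being cusp forms or Eisenstein series on the unitary axis.

\emph{Step 2: test functions.} The discrete series $D=\bigotimes D_{v_j}$ is integrable, because its weights are at distance $>t$ \cite{HS}. By (L) it has a $K$-finite matrix coefficient $f_\infty$ with $\cE_\infty(f_\infty|_H)\ne0$. The function $f_\infty|_H$ and its derivatives are integrable, so this operator preserves smooth vectors.

Let $w$ be a finite place split in $E'$, and fix a supercuspidal Bernstein component of $G_w=\GL_{t+1}(F'_w)$. The representation $\cE_w$ is generic. So it has an $H_w$-invariant pairing with each irreducible member of this component \cite{JPSS}. By Frobenius reciprocity, the compact induction of $\cE_w$ to $G_w$ has a non-zero part in the dual component. This induction is a quotient of $C_c^\infty(G_w)\otimes\cE_w$. Hence there is $f_w\in C_c^\infty(G_w)$, lying in a supercuspidal component, with $\cE_w(f_w|_H)\ne0$.

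Choose $e\in\cE$ not killed by the product of these two operators. Let $U\subset H(\A^{\infty,w})$ be a compact open subgroup fixing $e$. Let $U_1\supset U_2\supset\cdots$ be compact open subsets of $G(\A^{\infty,w})$ with intersection $U$. Put $f_i=f_\infty\otimes f_w\otimes1_{U_i}$ and $f=f_\infty\otimes f_w\otimes1_U$. After a common left translation by an element of $H(\A)$, we have $\int_{H(\A)}f(h)e(h)\,dh\ne0$.

\emph{Step 3: Poincar\'e series.} Put $\varphi_i(g)=\sum_{\gamma\in G(F')}f_i(\gamma g)$. We have $f_i=\alpha*f_i$ for some continuous compactly supported $\alpha$, and $\sum_\gamma|\alpha(\gamma g)|$ is bounded. Since $f_i$ is integrable, $\sum_\gamma|f_i(\gamma g)|$ is bounded. Thus $\varphi_i$ is a cusp form whose constituents are $D$ at infinity and supercuspidal at $w$. By absolute and dominated convergence,
\[
\cP(\varphi_i,e)=\sum_{\gamma\in G(F')/H(F')}\int_{H(\A)}f_i(\gamma h)e(h)\,dh
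\ \longrightarrow\ \int_{H(\A)}f(h)e(h)\,dh\ne0 .
\]
Indeed $f(\gamma h)\ne0$ forces $\gamma\in H(F')$. So some constituent of some $\varphi_i$ has a non-zero period against $e$.

Let $\sigma'$ be its base change. No two of its weights differ by $1$, so all $d_i=1$ in (C). It is supercuspidal at $w$, hence cuspidal. It is tempered by \cite{Ca}. By (G), $L(1/2,\sigma'\times\Theta_{E'})\ne0$.

\emph{Step 4: induction.} Let $\sigma$ be the automorphic induction of $\sigma'$ to $E$ \cite{AC}. It is cuspidal because the $A_j$ are distinct. It is tempered and conjugate self-dual, has the required weights, and satisfies $L(s,\sigma\times\Theta)=L(s,\sigma'\times\Theta_{E'})$. Finally, the partial function $L(s,\sigma,\As^\pm)$ is the product of $L(s,\sigma',\As^\pm)$ with other Asai and Rankin--Selberg functions. These do not vanish at $s=1$ \cite{Sha}. So $\sigma$ has the sign of $\sigma'$.
\end{proof}

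\subsection{Completing a pair}\label{complete}
Let $\pi,\rho$ be as in Theorem~\ref{A}, of ranks $n,m$, and suppose that $L(1/2,\pi\times\rho)\ne0$. Twisting by $\chi_0$ and $\chi_0^{-1}$, we assume that $\pi$ has integral weights. There are two cases.
\begin{itemize}
\item \emph{Case I:} $\rho$ is coherent. We write $\tau^+=\tau$.
\item \emph{Case II:} $\rho$ is regular and $\rho^*\not\simeq\rho$. We write $\tau^+=\tau\boxplus\tau^*$, which has the weights of $\tau$ doubled.
\end{itemize}
Fix an integer $R>n+m+1$ exceeding the absolute values of all weights. Let $M$ be the set of elements of $\frac12+\Z$ in $(-R,R)$. Let $g$ be a large odd integer. \emph{All ranks below are independent of $g$}, so $g$ may be taken large in terms of them.

\medskip
\emph{The side of $\rho$.} We construct $\rho'$ with $L(1/2,\pi\times\rho')\ne0$, such that $\Theta_1=\rho^+\boxplus\rho'^+$ is a parameter. At each $\iota$, the weights of $\Theta_1$ will be the elements of $M\cup Y'$, each taken twice, where
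\[
Y'=\{R-\tfrac12+i(g+1):1\le i\le y'\}.
\]

In Case I, apply Proposition~\ref{aux} with $\Theta=\pi$ and $\theta=\rho$. The $x_{\iota,j}$ are the $d=4R-m$ weights missing from two copies of $M$. Take $y'=dt/2$, divide $Y'$ into sets $B_j$ of size $t/2$ indexed by $\Z/d\Z$, and put $A_j=B_j\cup B_{j+1}$. The first condition in \eqref{sign} follows from $L(1/2,\pi\times\rho)\ne0$. The second holds because all multiplicities in $\theta_\iota\oplus\phi_\iota$ are even. Take $\rho'=\sigma$.

In Case II, apply it with $\Theta=(\pi\otimes\psi)^+$. Here $\psi$ is a character of finite order such that $\psi\psi^c$ has large order on the units at some place where $\pi$ is unramified. The $x_{\iota,j}$ are the $d=2R-m$ elements of $M$ which are not weights of $\rho$, and the $A_j$ form a partition of $Y'$. There is no sign condition. Take $\rho'=\sigma\otimes\psi$, which is regular. It is not conjugate self-dual once the order of $\psi\psi^c$ exceeds its rank.

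\medskip
\emph{The side of $\pi$.} Let $a_0>\dots>a_k$ list the integers of $[-R,R]$, the integers $-p\pm\frac12$ for $p\in Y'$, and the elements of
\[
Y=\{-R-y'(g+1)-ig:1\le i\le y\}.
\]
Define $\lambda,\mu$ by \eqref{pattern}. Apply Proposition~\ref{aux} with $\Theta=\Theta_1$ and $\theta=\pi$. The $x_{\iota,j}$ are the entries of $\lambda$ outside $Y$ which remain when the weights of $\pi$ are removed. Take $y=dt/2$, and let the $A_j$ cover $Y$ twice as above.

Only Case I requires \eqref{sign}. The first condition follows from $L(1/2,\pi\times\Theta_1)\ne0$. For the second, the only entry of $\lambda$ with odd multiplicity is $R$. All weights of $\Theta_1$ exceed $-R$, so \eqref{epsinf} applies.

We obtain a coherent $\pi'$, of rank greater than $n$. Then $\Pi=\pi\boxplus\pi'$ is a discrete parameter of rank $2k+1$ with weights $\lambda$ at every $\iota$. In Case II the functional equation relates $L(1/2,\pi\times\tau^*)$ to $L(1/2,\pi\times\tau)$. So in both cases
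\begin{equation}\label{nonzero}
L(1/2,\Pi\times\Theta_1)\ne0 .
\end{equation}

\medskip
\emph{The characters.} Each difference $a_{j-1}-a_j$ is $1$ or $g$. The pairs of entries of $-\mu$ with $a_{j-1}-a_j=1$ are exactly the weights of $\Theta_1$. For each of the other indices $j$, choose a character of weight $-(a_{j-1}+a_j)/2$ at every $\iota\in\Phi$ which is not conjugate self-dual. Call these characters $\chi_1,\dots,\chi_r$, and put
\[
\Theta=\Theta_1\boxplus(\chi_1\boxplus\chi_1^*)\boxplus\dots\boxplus(\chi_r\boxplus\chi_r^*),\qquad s=\frac{g-1}2 .
\]
This is a parameter of rank $2k$. For $z\in\C$, let $\Theta(z)$ be its twist in which every $\chi_i$ has exponent $z$ and $\Theta_1$ is unchanged. Then $\Theta(s)$ has infinitesimal character $-\mu$ at every $\iota$.

\section{Eisenstein series}

\subsection{The period at $z=s$}
Write $W=X\oplus W_1\oplus X^\vee$, with $X$ isotropic of dimension $r$. Let $Q$ and $P$ be the stabilizers of $X$ in $H$ and $G$. Let $\cE_1$ be the space of Eisenstein series of type $\Theta_1$ on $U(W_1)$ attached to one cuspidal datum, at the origin. Let $\tau=\boxplus\,\chi_i$ be realized by Eisenstein series on $\GL_r$; it is globally generic \cite{Sha}. We consider the series $E(f,z)$ attached to $I(z)=\Ind_Q^H(\tau|\cdot|^z\otimes\cE_1)$. By induction in stages they have type $\Theta$.

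\begin{lemma}\label{unfold}
There is $s_0$, depending only on $k$ and $E$, with the following property. Let $\pi_G$ be a cuspidal representation of $G$. If $\cP(\varphi,E(f,z))$ is not identically zero in $\varphi\in\pi_G$, $f$ and $z$, then it is a non-zero form on $\pi_G\otimes I(z)$ for every $z$ with $\mathrm{Re}\,z>s_0$.
\end{lemma}

\begin{proof}
We use the unfolding of \cite{GPSR}; compare \cite{BPC}. The quotient $N_P/N_Q$ is isomorphic to $X$. Expand the constant term $\varphi_{N_Q}$ along it, and then along the columns of the maximal unipotent subgroup $N_r$ of $\GL_r$. Each degenerate term contains a constant term of $\varphi$ and vanishes. We get
\[
\varphi_{N_Q}(g)=\sum_{\gamma\in N_r(E)\backslash\GL_r(E)}B_\varphi(\gamma g),
\]
where $B_\varphi$ is the Bessel coefficient along $N_rN_P$. For $e\in\cE_1$ let $\beta(\varphi,e)$ be the integral of $B_\varphi e$ over $U(W_1)(F)\backslash U(W_1)(\A)$. By the Iwasawa decomposition, the period is an integral over a maximal compact subgroup of expressions
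\begin{equation}\label{inner}
\int_{N_r(\A_E)\backslash\GL_r(\A_E)}\beta(m\varphi,e)\,W_\tau(m)\,|\det m|^{z-c}\,dm .
\end{equation}
Here $W_\tau$ is a Whittaker function of $\tau$, and $c$ depends only on the dimensions.

The simple root subgroups on which the Bessel character is non-trivial can be chosen to commute with $U(W_1)$. The form $\varphi$ and its derivatives are bounded. So on diagonal elements $(t_1,\dots,t_r)$ the function $B_\varphi$ is bounded by a rapidly decreasing adelic function of $(t_1/t_2,\dots,t_{r-1}/t_r,t_r)$, uniformly on $U(W_1)(\A)$. Moreover $e$ is integrable, and the growth exponents of $\tau$ and $\cE_1$ are bounded in terms of $k$. Hence the Eisenstein series and these integrals converge absolutely for $\mathrm{Re}\,z>s_0(k,E)$. The hypothesis implies that $\beta\ne0$.

Suppose that the period vanishes at one such $z$. Varying $f$, we see that \eqref{inner} vanishes for all smooth $\varphi$, $e$ and $W_\tau$. Convolving $\varphi$ along a lift of $X(\A)$ to $N_P(\A)$ multiplies the integrand by an arbitrary Schwartz function of the last row of $m$. The integral over the matrices with a given last row is continuous, by the bound above, so it vanishes. This gives the vanishing of \eqref{inner} with $\GL_{r-1}$ in place of $\GL_r$ and a shifted exponent. Repeating the argument with the columns of $N_r$, we reach $\beta(\varphi,e)W_\tau(1)=0$ for all data. This is a contradiction.
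\end{proof}

We now fix $g$ so large that $s>s_0$.

\subsection{Eisenstein classes in Case II}
A conjugate cohomology class could a priori involve derivatives of Eisenstein series in the variable attached to $\rho$. Its period would then involve derivatives of the $L$-function. We show that this does not happen.

In Case II the space $W$ is split. Let $Q_k$ be the Siegel parabolic subgroup of $H$. Then $I(s)=\Ind_{Q_k}^HT$, where
\[
T=\chi_1|\cdot|^s\times\dots\times\chi_r|\cdot|^s\times\rho\times\rho'
\]
is an induced representation of $\GL_k(\A_E)$. Let $\fm=\fm(\Theta(s))$, and let $\fm_T$ be the system of eigenvalues of $\delta_{Q_k}^{1/2}T$. Let $Y_k$ be the adelic locally symmetric space of $\GL_k/E$, the centre not being divided out. From here on $q$ and $b$ denote $[F:\Q]$ times their local values.

\begin{lemma}\label{eis}
Let $V'$ be an irreducible representation of $K_H$. Evaluating Eisenstein series at $z=s$ and taking the constant term along $Q_k$ give isomorphisms
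\[
H^b(\fP_H,K_H;I(s)_\infty\otimes V')\otimes I(s)_f\ \simeq\ H^b_\can(H,V')_\fm\ \simeq\ \Ind_{Q_k(\A_f)}^{H(\A_f)}H^b(Y_k,V')_{\fm_T},
\]
the last induction being unnormalized. The first tensor factor has dimension at most one. The same holds for the conjugates of $T$.
\end{lemma}

\begin{proof}
Our Eisenstein series are convergent sums of Eisenstein series taken near the unitary axis. So they are holomorphic in all $r+2$ variables near the point considered. By Lemma~\ref{support}, their Taylor coefficients span $\cA(H)_\fm$. In the constant term along $Q_k$, only the inducing section has the eigenvalues $\fm_T$, by \cite{JS}. Hence the constant term identifies $\cA(H)_\fm$ with the representation induced from $\cA(\GL_k)_{\fm_T}$. In the same way $\cA(\GL_k)_{\fm_T}$ is induced from the cuspidal datum of $T$ tensored with $\Sym(\mathfrak a^*)$, where $\mathfrak a$ is the Lie algebra of the split centre of its Levi subgroup.

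The symmetric space of $H$ is a tube over the cone $\GL_k(E_\infty)/U(k)^{[F:\Q]}$. On translation-invariant forms, the Dolbeault complex of the tube is the de Rham complex of the cone. Here $\GL_k$ acts on $V'$ through the factor of automorphy. So the $(\fP_H,K_H)$-cohomology of a representation induced from $Q_k$ is the relative Lie algebra cohomology of the inducing representation. With (H1), and Franke's theorem for $Y_k$, this gives the second isomorphism.

Now apply Shapiro's lemma and Kostant's theorem on $\GL_k$ \cite[III.3]{BW}. The map $H^*(\mathfrak a,\C)\to H^*(\mathfrak a,\Sym(\mathfrak a^*))=\C$ is surjective. So the undifferentiated series give all the cohomology, and they do so bijectively in the lowest degree. At each archimedean place $T$ is induced from characters $z^{p_j}\bar z^{-p_j'}$. The $p_j$ and the $p'_j$ are in the same order, because the intervals between $p_j$ and $p'_j$ are disjoint. The lowest degree is therefore $k(k-1)/2$ at each place, with cohomology of dimension at most one. These properties are preserved by conjugation.
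\end{proof}

\section{Central zeros}

We keep the notation of \S\ref{complete}.

\begin{proposition}\label{classes}
For some $W$ of signature $(k,k)$ at all real places, there are eigenclasses
\[
x\in H^q_\sub(G,V)_{\fm(\Pi)},\qquad y\in H^b_\can(H,V'_H)_{\fm(\Theta(s))}
\]
with $\langle x,y\rangle\ne0$.
\end{proposition}

\begin{proof}
By \eqref{nonzero}, $L(1/2,\Pi\times\Theta(z))\ne0$ for generic imaginary $z$. So (G) provides $W$, a cuspidal $\pi_G$ of type $\Pi$, and $\cE_1$, for which the period is not identically zero. By Lemma~\ref{unfold}, the period is non-zero on $\pi_G\otimes I(s)$. Fix finite vectors $\varphi_f,f_f$ for which the resulting archimedean form is non-zero.

At a real place $v$ all the weights of $\Theta_1$ are double. The corresponding Vogan packet therefore lives on the split hermitian space, and consists of the summands of a unitary principal series. Thus $W_v$ has signature $(k,k)$, and $I(s)_v$ is a direct summand of the representation $I$ of Proposition~\ref{arch}.

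Apply that proposition at each real place in turn. We find that $\pi_{G,v}=\pi_\lambda$ for all real $v$, and that the period is non-zero on $\bigotimes_v(\pi_\lambda\otimes\pi_\mu^\vee)$. By multiplicity one it is there a non-zero multiple of the product of the forms of Lemma~\ref{cup}. Let $x$ be the class of $(\bigotimes\omega)\otimes\varphi_f$, and $y$ that of $E((\bigotimes\omega')\otimes f_f,s)$. Then $\langle x,y\rangle\ne0$ by (H2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By symmetry it suffices to exclude the possibility that $L(1/2,\pi\times\rho)\neq0$ and $L(1/2,a\pi\times a\rho)=0$. Take $x,y$ as in Proposition~\ref{classes}, so that $\langle ax,ay\rangle\ne0$. Every summand of $\Pi$ and $\Theta$ is regular or coherent. So $a\Pi$ and $a\Theta$ are defined and are parameters.

By Lemma~\ref{support}, $ax$ is represented by cusp forms $\varphi$ of type $a\Pi$. Consider an Eisenstein series of type $a\Theta$ in which only the exponents $z_1,\dots,z_r$ of the characters $a\chi_i$ vary. The $L$-value in (G) has the factor $L(1/2,a\pi\times a\rho)=0$, and its other factors are entire. So the period of this series against $\varphi$ vanishes for imaginary $z_i$, and hence identically.

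In Case I, Lemma~\ref{support} shows that $ay$ is represented by Laurent coefficients of such series. In Case II, Lemma~\ref{eis} shows that it is represented by their values. In both cases (H2) gives $\langle ax,ay\rangle=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The representation $\tau$ is automorphic \cite{PiSt}, and its base change $\tau_E$ is cuspidal with weights $(0,0)$. Let $\eta$ be the quadratic character of $E/F$. The character $\eta\det\tau$ is totally even, so its inverse extends to a Hecke character $\xi$ of $E$ of finite order. The representation
\[
\As^+(\tau_E\otimes\xi)=(\Sym^2\tau\oplus\eta\det\tau)\otimes\xi|_{\A_F^\times}
\]
contains the trivial one. So $\pi=\tau_E\otimes\xi$ is coherent. Apply Theorem~\ref{A}, with $\rho$ the twist by $\xi^{-1}$ of the representation attached to $A$.
\end{proof}

\section{Central values}

We prove Theorem~\ref{B}. We may again assume that the $\pi_i$ have integral weights. Carry out Case II of \S\ref{complete} for the four pairs at once. That is, construct $\rho'$ from the sum of the distinct $(\pi_i\otimes\psi)^+$, and then $\pi'$ from the sum of $\rho'^+$ and the distinct $\rho_j^+$. Use the same characters $\chi_1,\dots,\chi_r$ throughout. We obtain $\Pi_i=\pi_i\boxplus\pi'$, and representations $T_j$ of $\GL_k(\A_E)$ containing $\rho_j$.

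In each central factor of $L(1/2,\Pi_i\times T_j)$ one member is tempered. So all local factors are finite, and all partial values $L^S(1/2,\Pi_i\times T_j)$ are non-zero. Unramified local factors at $1/2$ are equivariant under $\Aut(\C)$, so we may enlarge $S$ freely.

\subsection{Unfolding}
Here $G$ and $H$ are quasi-split. The unfolding of Lemma~\ref{unfold}, carried out along $Q_k$, gives the Whittaker integral of \cite{BS}. For decomposable data unramified outside $S$ it reads
\begin{equation}\label{euler}
\cP(\varphi,E(f,s))=c(T)\,L^S(1/2,\Pi\times T)\prod_{v\in S}Z_v,\qquad
Z_v=\int_{N_H(F_v)\backslash H(F_v)}W_v(h)f_v^{W}(h)\,dh .
\end{equation}
Here $N_H$ is a maximal unipotent subgroup of $H$, the function $W=\prod W_v$ is the Whittaker function of $\varphi$, and $f^W$ is the composite of $f$ with a Whittaker functional of $T$. At finite places we use measures giving rational volumes to compact open subgroups.

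The constant $c(T)$ is the inverse of a product of Asai and Rankin--Selberg values of the blocks of $T$, at points $\geq1$. It is finite and non-zero, because the blocks and their conjugate duals are distinct. The integral $Z_v$ converges if $W_v$ is tempered, since the exponents of $T_v$ exceed $-1/2$.

By \eqref{euler}, the representation $\pi_G$ of Proposition~\ref{classes} is generic. It is thus the generic representation $\pi_{G,i}$ of type $\Pi_i$, and does not depend on $j$. Write $x_i(W)$ and $y_j(f)$ for the classes constructed there, where $W$ is now a finite Whittaker function and $f$ a finite section. Then
\begin{equation}\label{pair}
\langle x_i(W),y_j(f)\rangle=C\,c(T_j)\,L^S(1/2,\Pi_i\times T_j)\,Z(W,f^W).
\end{equation}
Here $Z$ is the product of the $Z_v$ over the finite places of $S$. The archimedean constant $C$ is independent of $i,j$, and it is non-zero by Proposition~\ref{classes}.

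\subsection{Conjugating the two classes}
Let $u\in\widehat\Z^\times$ be the value at $a$ of the cyclotomic character. Put
\[
t_a=\mathrm{diag}(u^k,\dots,u,1,u^{-1},\dots,u^{-k})\in H(\A_f).
\]
For a function $\Psi$ on $G(\A_f)$ or $H(\A_f)$, put ${}^a\Psi(h)=a(\Psi(t_a^{-1}h))$. This preserves the transformation law under the maximal unipotent subgroup.

By Lemma~\ref{support}, $a\,x_i(W)$ is a harmonic cusp form of type $a\Pi_i$. The archimedean packet has a single generic member, the same for $i=1,2$. It is a non-degenerate limit of discrete series, so its cochains with coefficients in the conjugate bundle form a space of dimension at most one \cite{BHR}. By uniqueness of Whittaker functionals, the Whittaker coefficient of $a\,x_i(W)$ is therefore
\begin{equation}\label{alpha}
\alpha_i\,W'_\infty\otimes{}^aW .
\end{equation}
The cochain $W'_\infty$ is independent of $i$, and the scalar $\alpha_i$ is independent of $W$.

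By Lemma~\ref{eis}, $a\,y_j(f)$ is the class of $E(\omega''\otimes f',s)$. Here $f'$ is a finite section for $aT_j$, and $\omega''$ is independent of $j$ and $f$. We claim that
\begin{equation}\label{beta}
f'^{\,W}=\beta_j\cdot{}^a(f^W),
\end{equation}
with $\beta_j$ independent of $f$. Equivariance alone does not give this, since the induced representation may be decomposable.

Consider the part of the toroidal boundary lying over the zero-dimensional cusps. By Harris and Zucker \cite[\S3]{HZ}, the cohomology of the canonical extension on it is $\Ind_{Q_k(\A_f)}^{H(\A_f)}H^b(Y_k,V'_H)$, and restriction to it is given by the constant term along $Q_k$. The set of these cusps, at infinite level, has a unique equivariant map to $\mathcal X=Q_k(\A_f)\backslash H(\A_f)$. Indeed the stabilizer of a cusp contains a conjugate of $N_{Q_k}(\A_f)$, which fixes only one point of $\mathcal X$.

Conjugation by $a$ permutes the cusps equivariantly, so it respects this map. On boundary cohomology it therefore commutes with multiplication by characteristic functions of compact open subsets of $\mathcal X$. An equivariant map of induced representations with this property is induced by a $Q_k(\A_f)$-equivariant map of the inducing spaces. By Lemma~\ref{eis}, the map $f\mapsto f'$ is thus induced by an $a$-linear equivariant map
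\[
(\delta_{Q_k}^{1/2}T_j)_f\longrightarrow(\delta_{Q_k}^{1/2}aT_j)_f .
\]
Both sides have a unique Whittaker functional up to a scalar. This proves \eqref{beta}.

\subsection{The final argument}
Fix $i,j$. At each finite $v\in S$ choose $W_v$ whose restriction to $\GL_k$ has arbitrarily small compact support modulo $N_k$, with $W_v(1)\ne0$. This is achieved by the convolutions used in Lemma~\ref{unfold}. Choose $f_v$ supported near the base point of $Q_k\backslash H$, with $f_v^W(1)\neq0$. Then $Z(W,f^W)$ is a non-zero finite sum. The change of variables $h\mapsto t_ah$ gives
\[
Z({}^aW,{}^a(f^W))=a\bigl(Z(W,f^W)\bigr).
\]

Apply $a$ to \eqref{pair}. Compute $\langle a\,x_i(W),a\,y_j(f)\rangle$ by \eqref{euler}, \eqref{alpha} and \eqref{beta}. The local integrals converge on the conjugate side too: they are finite sums at the finite places, and the Whittaker function is tempered at infinity. After cancelling $a(Z(W,f^W))$ we obtain
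\[
a\bigl(L^S(1/2,\Pi_i\times T_j)\bigr)=\alpha_i\,\beta'_j\,L^S(1/2,a\Pi_i\times aT_j),
\]
where $\beta'_j$ depends only on $j$. The left side is non-zero, so all three factors on the right are non-zero.

Take the cross ratio of these four identities. The constants $\alpha_i$ and $\beta'_j$ cancel. So do all the $L$-values involving $\pi'$, $\rho'$ or the $\chi_l$, since each depends on at most one of $i$ and $j$. What remains is the identity of Theorem~\ref{B}. \qed

\end{document}
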